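\documentclass{amsart}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\dbar}{\bar\partial}
\newcommand{\p}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\vp}{\varphi}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\NN}{\mathcal N}
\newcommand{\opL}{\mathcal L}
\newcommand{\ext}{\textstyle\bigwedge\nolimits}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\supp}{supp}

\begin{document}

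\title[Strong Closed Range Estimates]{Strong Closed Range Estimates: Sharp Constants and the Converse Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Harrington and Raich showed that strong closed range estimates for $\dbar$ on $(0,q)$-forms restrict the eigenvalues of the Levi form and of the complex Hessian of the weight. We determine when these restrictions are sufficient. On every bounded $C^2$ domain they characterize the estimates, with an explicit sharp constant, up to an arbitrarily small boundary term. We remove that term under $Z(q)$, in the extreme degrees, and on $C^4$ domains whose Levi form has no multiple zero eigenvalue at the critical index.

In all other degrees the converse fails in general. For $2\leq q\leq n-1$ we construct a smoothly bounded domain in $\C^n$ whose Levi form has at least $n-q$ nonnegative eigenvalues, which satisfies $Z(q)$ except at one point, and on which $\dbar$ does not have closed range in $L^2_{0,q}$.
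\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

On a bounded pseudoconvex domain, H\"ormander's weighted estimates \cite{Hor65} give closed range for $\dbar$ at every form level. At a single level $q$ the role of strict pseudoconvexity is played by condition $Z(q)$: the Levi form has at least $n-q$ positive or at least $q+1$ negative eigenvalues. Degenerate versions of $Z(q)$ that still give closed range were found by Shaw \cite{Sha85}, Ho \cite{Ho91}, and Harrington and Raich \cite{HaRa15}. Their proofs use a weight $t\vp$ and produce a lower bound that grows linearly in $t$.

Harrington and Raich \cite{HaRa19} call such a family of bounds a family of strong closed range estimates. Their main theorem says that it forces one of two alternatives on each boundary component. In the first, the Levi form has at least $n-q$ nonnegative eigenvalues and the tangential complex Hessian of $\vp$ has at least $n-q$ positive ones. In the second, these forms have at least $q+1$ nonpositive and $q+1$ negative eigenvalues, respectively. In this paper we turn that theorem into a characterization with the best constant, and we identify the degrees in which the converse breaks down.

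The closest sufficient conditions known to us are the following. Weak $Z(q)$ \cite{HaRa15} asks for an auxiliary matrix of functions and uses special weights. In \cite{HaRa18} this matrix is constructed from third and fourth order boundary invariants. Chakrabarti, Harrington and Raich \cite{ChHaRa26} prove a vanishing theorem on $Z(q)$ domains when the Levi form and the Hessian of the weight share a suitable subbundle of positive directions. The pencil spanned by these two forms governs our results. It also appears in Berman's Morse inequalities \cite{Ber05} and, under $Z(q)$, in the heat kernel asymptotics of Hsiao, Marinescu and Zhu \cite{HMZ26}. Our lower bounds combine integration by parts in the negative directions, as in \cite{Hor65,Sha85,HaRa15}, with frequency cutoffs in the spirit of Kohn \cite{Koh86}. The form of Theorem \ref{thm:main} is modeled on Melin's inequality \cite{Mel71}.

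The results are stated below, and Section \ref{sec:notation} fixes notation. Sufficiency is proved in Section \ref{sec:suff} and necessity in Section \ref{sec:nec}. Section \ref{sec:apps} treats pseudoconvex domains and contains the counterexamples.

\subsection{Statements of the Main Results}
Throughout, $\Om\subset\C^n$ is a bounded domain with $C^2$ boundary, $1\leq q\leq n-1$, and $\vp\in C^2(\overline\Om)$ is real. Let $\rho$ be a $C^2$ defining function with $|\nabla\rho|=1$ on $\p\Om$. Write $\|\cdot\|_t$ and $\|\cdot\|_{b,t}$ for the $L^2$ norms on $\Om$ and $\p\Om$ with weight $e^{-t\vp}$, and set $Q_t(f)=\|\dbar f\|_t^2+\|\dbar^*_{t\vp}f\|_t^2$. We study the family of estimates
\begin{equation}\label{eq:family}
Q_t(f)+\eps\|f\|_{b,t}^2+C_t\|\rho f\|_t^2\geq tC_q\|f\|_t^2,\qquad t\geq t_0,
\end{equation}
for $f$ in $\D^q=C^1_{0,q}(\overline\Om)\cap\Dom\dbar^*$. A \emph{family of strong closed range estimates} is \eqref{eq:family} with $\eps=0$, $C_q>0$ and $C_t=o(t^3)$. This agrees with \cite[Definition 2.1]{HaRa19} by \cite[Lemma 3.1]{HaRa19}, whose proof changes $C_q$ by an arbitrarily small amount.

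For a Hermitian form $A$ with eigenvalues $\lambda_1(A)\leq\lambda_2(A)\leq\cdots$, put
\[
\E_q(A)=\sum_{j\leq q}\max(\lambda_j(A),0)+\sum_{j>q}\max(-\lambda_j(A),0).
\]
For $z\in\p\Om$ let $\opL_z$ be the Levi form, let $H_z$ be the complex Hessian of $\vp$, and let $H^b_z$ be its restriction to $T_z=T^{1,0}_z(\p\Om)$. Define
\[
\kappa_q=\inf_{z\in\p\Om,\ s\geq0}\E_q(H^b_z+s\opL_z),\qquad
\kappa_q^\circ=\min\Big\{\kappa_q,\ \min_{z\in\p\Om}\E_q(H_z)\Big\}.
\]

\begin{thm}\label{thm:main}
Let $C_q>0$. In what follows $t_0$ and $C_t$ may depend on $\eps$.
\begin{enumerate}
\item If \eqref{eq:family} holds for every $\eps>0$ with $C_t=o(t^3)$, then $C_q\leq\kappa_q$. Conversely, if $C_q<\kappa_q$, then \eqref{eq:family} holds for every $\eps>0$ with $C_t=O(t^2)$.
\item If \eqref{eq:family} holds for every $\eps>0$ with $C_t=o(t^2)$, then $C_q\leq\kappa_q^\circ$. Conversely, if $C_q<\kappa^\circ_q$, then \eqref{eq:family} holds for every $\eps>0$ with $C_t=O(t)$.
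\end{enumerate}
\end{thm}

We have $\E_q(A)>0$ exactly when $\lambda_q(A)>0$ or $\lambda_{q+1}(A)<0$, and these conditions are open and mutually exclusive. So if $\kappa_q>0$, each component $S$ of $\p\Om$ is either of \emph{convex type},
\[
\lambda_q(H^b_z+s\opL_z)\geq\frac{\kappa_q}{q}\quad\text{for all }z\in S,\ s\geq0,
\]
or of \emph{concave type},
\[
\lambda_{q+1}(H^b_z+s\opL_z)\leq-\frac{\kappa_q}{n-q-1}\quad\text{for all }z\in S,\ s\geq0.
\]
Taking $s=0$ and $s\to\infty$ recovers the two alternatives of \cite[Theorem 1.1]{HaRa19}. For $\eps=0$, the bound $C_q\leq\kappa_q$ is implicit in the proof given there. The converses and part (2) are new. The outer boundary has a strictly convex point, so it is of convex type.

\begin{defn}
A point $z$ on a component of convex type is \emph{exceptional} if $q\geq2$ and $\lambda_{q-1}(\opL_z)=\lambda_q(\opL_z)=0$. A point $z$ on a component of concave type is \emph{exceptional} if $q\leq n-3$ and $\lambda_{q+1}(\opL_z)=\lambda_{q+2}(\opL_z)=0$.
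\end{defn}

\begin{thm}\label{thm:exact}
Suppose that $\kappa_q>0$ and that each component $S$ of $\p\Om$ satisfies one of the following:
\begin{enumerate}[(a)]
\item $Z(q)$ holds at every point of $S$;
\item $S$ is of convex type and $q=1$, or $S$ is of concave type and $q=n-2$;
\item $S$ is of class $C^4$ and has no exceptional points.
\end{enumerate}
Then both converse statements in Theorem \ref{thm:main} hold with $\eps=0$. In particular, $\Om$ admits a family of strong closed range estimates with weight $\vp$, and the supremum of the possible constants $C_q$ is $\kappa_q$.
\end{thm}

Theorems \ref{thm:main} and \ref{thm:exact} immediately give the following.

\begin{cor}\label{cor:iff}
Assume one of the following: $\Om$ satisfies $Z(q)$; or $\p\Om$ is $C^4$ and the kernel of the Levi form has dimension at most one everywhere; or $q=1$ and $\p\Om$ is connected; or $q=1$ and $n\leq3$. Then $\Om$ admits a family of strong closed range estimates with weight $\vp$ if and only if $\kappa_q>0$, and the optimal constant is $\kappa_q$.
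\end{cor}

\begin{rem}
Part (2) of Theorem \ref{thm:main} sees the normal direction, and part (1) does not. On the ball with $q=1$ and $\vp=|z|^2-K\rho^2$, we have $\kappa_1=1$, but $\kappa_1^\circ=0$ for large $K$. Family (1) of \cite[Lemma 3.1]{HaRa19} implies \eqref{eq:family} with $C_t=o(t^2)$. It is therefore strictly stronger than a family of strong closed range estimates with the same weight.
\end{rem}

On pseudoconvex domains, exceptional points do not affect the existence of the estimates.

\begin{prop}\label{prop:psc}
If $\Om$ is pseudoconvex, then it admits a family of strong closed range estimates with weight $\vp$ if and only if $H^b_z$ has at least $n-q$ positive eigenvalues for every $z\in\p\Om$.
\end{prop}

In general, a single exceptional point can destroy the estimates for all weights at once.

\begin{thm}\label{thm:counter}
\begin{enumerate}
\item For $2\leq q\leq n-1$ there is a bounded star-shaped domain $\Om\subset\C^n$ with $C^\infty$ boundary such that the Levi form vanishes at $0\in\p\Om$ and has at least $n-q$ positive eigenvalues at all other boundary points, but
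\[
\dbar:L^2_{0,q-1}(\Om)\to L^2_{0,q}(\Om)
\]
does not have closed range.
\item For $1\leq q\leq n-3$ there is a ball with one smooth hole removed, such that the Levi form vanishes at one point of the inner boundary and has at least $q+1$ negative eigenvalues at all its other points, but $0$ is in the essential spectrum of the $\dbar$-Neumann Laplacian on $(0,q)$-forms.
\end{enumerate}
In both cases $\kappa^\circ_q\geq1$ for some smooth weight, yet no weight gives a family of strong closed range estimates.
\end{thm}

Thus the condition $\kappa_q>0$ is sufficient on all domains precisely when $q=1$ and $n\leq3$, and on all domains with connected boundary precisely when $q=1$.

\begin{rem}
The domain in (1) agrees with a convex domain to infinite order at $0$, and it satisfies $Z(q)$ elsewhere. So for $q\geq2$, no condition imposed point by point on the Taylor series of the boundary characterizes the existence of strong closed range estimates. The case $q=n-1$ also shows that the eigenvalue hypotheses in \cite[Theorem 2.7]{HaRa18} do not suffice by themselves. We do not describe which non-pseudoconvex domains with exceptional points admit the estimates, and our examples are not real analytic.
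\end{rem}

\section{Notation}\label{sec:notation}

\subsection{Forms and the basic identity}
Let $V=\C^n$. We identify $\sum f_j\,d\bar z_j$ with $(f_j)\in V$, so that $(0,r)$-forms take values in $\ext^rV$. A $C^1$ form lies in $\D^r$ exactly when $f(z)\in\ext^rT_z$ on $\p\Om$. We identify a Hermitian form $A$ on $V$ with the associated operator, and write $A^{[r]}$ for its extension to $\ext^rV$ as a derivation, with $A^{[0]}=0$. Forms on $T_z$ are extended by zero in the normal direction.

For $f\in\D^r$ and $0\leq r\leq n$, the Morrey--Kohn--H\"ormander identity \cite[Proposition 4.3.1]{ChSh01} reads
\begin{equation}\label{eq:MKH}
Q_t(f)=\sum_{j=1}^n\Big\|\frac{\p f}{\p\bar z_j}\Big\|_t^2+t(H^{[r]}f,f)_t+(\opL^{[r]}f,f)_{b,t}.
\end{equation}
The space $\D^r$ is dense in $\Dom\dbar\cap\Dom\dbar^*_{t\vp}$ in the graph norm \cite[Proposition 2.3]{Str10}. All notation is applied componentwise to tuples of forms.

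\subsection{Boundary charts}\label{sec:charts}
Fix $p\in\p\Om$. After a rigid motion, $p=0$, $T_p=T:=\C^{n-1}$, and near $0$
\[
\Om=\{y>0\},\qquad y=\im z_n-\rho_1(z',x),\quad x=\re z_n,
\]
where $\rho_1(0)=0$ and $\nabla\rho_1(0)=0$. If $\ell$ is holomorphic, replacing $(\vp,f)$ by $(\vp-2\re\ell,e^{-t\ell}f)$ changes neither the norms nor $Q_t$. So we may assume $\nabla\vp(0)=0$.

Choose a $C^1$ unitary matrix $G(z',x)$ with $G(0)=I$ that maps $T$ to $T_z$ at boundary points, and write
\[
f=e^{t\vp/2}Gu.
\]
The boundary condition becomes $u|_{y=0}\in\ext^rT$. We use the coordinates $(z',x,y)$, which preserve volume. The unweighted norms on $\{y>0\}$ and $\{y=0\}$ are $\|u\|$ and $\|u\|_b$.

Let $Z_j=\p/\p\bar z_j+\frac t2\vp_{\bar j}$, with derivatives taken in the original coordinates, and let $a_n=(i-\p_x\rho_1)^{-1}$. In the new coordinates,
\begin{equation}\label{eq:X}
\begin{aligned}
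X_n&:=2a_nZ_n=\p_y+a_n\p_x+tc_n,\\
X_j&:=Z_j+\rho_{1,\bar j}X_n=\p_{\bar z_j}+a_j\p_x+tc_j\qquad(j<n),
\end{aligned}
\end{equation}
where $c_n=a_n\vp_{\bar n}$, $a_j=\rho_{1,\bar j}a_n$ and $c_j=\frac12\vp_{\bar j}+\rho_{1,\bar j}c_n$. The functions $a_n+i$, $c_n$, $a_j$, $c_j$ are $C^1$ and vanish at $0$.

Put $|Xu|^2=\sum_{j<n}|X_ju|^2+\frac14|X_nu|^2$ and
\begin{align*}
P(u)&=\|Xu\|^2+t(H_p^{[r]}u,u)+(\opL_p^{[r]}u,u)_b,\\
N(u)&=\|Xu\|^2+t\|u\|^2+\|u\|_b^2.
\end{align*}
Suppose that $u$ is supported in the box $B_\delta=\{|z'|,|x|,y<\delta\}$. We have $\sum|Z_ju|^2=(1+O(\delta))|Xu|^2$, and the derivatives of $G$ are bounded. So \eqref{eq:MKH} gives
\begin{equation}\label{eq:freeze}
|Q_t(f)-P(u)|\leq\big(\omega(\delta)+Ct^{-1/2}\big)N(u),\qquad\lim_{\delta\to0}\omega(\delta)=0.
\end{equation}

In Section \ref{sec:suff}, $o(1)$ denotes a quantity that becomes arbitrarily small, uniformly in $u$, when $\delta$ is taken small and then $t$ is taken large. Constants $C$ do not depend on $\delta$, $t$ or $u$. By \eqref{eq:freeze},
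\begin{equation}\label{eq:apriori}
P(u)\geq-o(1)N(u),\qquad N(u)\leq C\big(Q_t(f)+t\|u\|^2+\|u\|_b^2\big).
\end{equation}

\subsection{Fourier multipliers}\label{sec:mult}
Let $\xi$ be dual to $x$, and let $\Lambda=(1+t^{-1}\p_x)^{-1}$. Then $\|\Lambda\|\leq1$ and $\|\Lambda\p_x\|\leq t$. We extend all coefficients so that they do not depend on $x$ for $x\geq2\delta$ or for $x\leq-2\delta$.

Let $\theta(s)$ be smooth, possibly matrix valued, and equal to a constant $\theta(\infty)$ for large $|s|$. The multiplier $\theta_t=\theta(\xi/t)$ is $\theta(\infty)$ plus convolution with $tk(tx)$, where $k$ is a Schwartz function. Define $\tilde\theta_t$ by replacing this kernel with $k_t(x)=tk(tx)\chi(x/\delta)$, where $\chi\in C_0^\infty(-1,1)$ equals $1$ near $0$. Then $\tilde\theta_t$ maps $C^1$ forms supported in $B_\delta$ to $C^1$ forms supported in $B_{2\delta}$. Moreover $\|\tilde\theta_t-\theta_t\|=o(1)$ on $L^2(\R)$.

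Let $a(x)$ be Lipschitz, and let $a$ or $\theta$ be scalar. Then on $L^2(\R)$
\begin{equation}\label{eq:comm}
\|[a,\tilde\theta_t]v\|\leq Ct^{-1}\|\Lambda v\|,\qquad[a,\Lambda]=t^{-1}\Lambda(\p_xa)\Lambda.
\end{equation}
For the first bound, write $v=(1+t^{-1}\p_x)\Lambda v$ and integrate by parts. By Schur's test, the kernel $k_t(x-x')(a(x)-a(x'))$ and its $x'$-derivative define operators of norm $O(t^{-1})$ and $O(1)$. In the same way, $\|\tilde\theta_tv\|\leq C\|\Lambda v\|$ if $\theta(\infty)=0$.

\section{Sufficient Conditions for Strong Closed Range Estimates}\label{sec:suff}

Fix $p\in\p\Om$. Write $H=H_p$, $H^b=H^b_p$, $\opL=\opL_p$ and $\kappa=\kappa_q^\circ$, and let $\nu$ be a unit vector orthogonal to $T$. The idea is to embed $(0,q)$-forms isometrically into tuples of forms of other degrees, and to subtract the identity \eqref{eq:MKH} for the image. The gradient terms cancel, and the image has $Q_t\geq0$. The embedding will depend on the frequency $\xi/t$.

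\subsection{Linear algebra}
For a linear isometry $\iota=(\iota_k):\ext^qV\to\bigoplus_k\ext^{r_k}V$ and a Hermitian form $A$ on $V$, put
\[
R_\iota(A)=A^{[q]}-\sum_k\iota_k^*A^{[r_k]}\iota_k.
\]
We call $\iota$ \emph{admissible} if $\iota_k(\ext^qT)\subset\ext^{r_k}T$ for every $k$.

\begin{lem}\label{lem:tang}
For each Hermitian form $A_0$ on $T$ there is an admissible $\iota$ such that $R_\iota(A)\geq\E_q(A_0)$ on $\ext^qT$ whenever $A|_T=A_0$.
\end{lem}

\begin{proof}
Let $E\subset T$ be the sum of the negative eigenspaces of $A_0$, and let $e_E$ be a unit vector in its top exterior power. Set $\iota_Jf=f_Je_E$ for each increasing $q$-tuple $J$. Then $R_\iota(A)=A^{[q]}-\tr(A|_E)$. On $\ext^qT$ this is at least $\sum_{j\leq q}\lambda_j(A_0)-\tr(A_0|_E)=\E_q(A_0)$.
\end{proof}

At low frequencies the normal component of a form is not small, so we need a bound on all of $\ext^qV$. We get it from tridiagonal bases.

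\begin{lem}\label{lem:jacobi}
Let $e_1,\dots,e_n$ be an orthonormal basis of $V$, let $0\leq r<k\leq n$, and let $V_1$ be the span of $e_{r+1},\dots,e_n$. Suppose that $A(e_j,e_l)=0$ whenever $l\geq\max(j,r)+2$. Split each increasing $k$-tuple as $IK$, where $I$ consists of its first $r$ entries. For $f\in\ext^kV$ set
\[
\pi_Kf=\sum_{I<K}f_{IK}e_I\in\ext^rV.
\]
Then $\pi=(\pi_K)$ is an isometry, and $R_\pi(A)\geq\sum_{j=1}^{k-r}\lambda_j(A|_{V_1})$.
\end{lem}

\begin{proof}
Each coefficient of $f$ is used once, so $\pi$ is an isometry.

An off-diagonal entry of $A^{[k]}$ vanishes unless one tuple arises from the other by exchanging indices $j$ and $l$ with $A(e_j,e_l)\neq0$. If $j,l\leq r+1$, then neither tuple contains all of $1,\dots,r+1$, so the exchange takes place within $I$. Otherwise $|j-l|=1$, so the exchanged entry keeps its position in the tuple. In no case do both $I$ and $K$ change. Hence
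\[
\langle A^{[k]}f,f\rangle=\sum_K\langle A^{[r]}\pi_Kf,\pi_Kf\rangle+\sum_I\langle A^{[k-r]}f^I,f^I\rangle,\qquad f^I=\sum_{K>I}f_{IK}e_K.
\]
Since $f^I\in\ext^{k-r}V_1$ and $\sum_I|f^I|^2=|f|^2$, the lemma follows.
\end{proof}

Recall that any unit vector $e_{r+1}\in V_1$ extends to an orthonormal basis in which $A|_{V_1}$ is tridiagonal. This is the Lanczos process: take $e_{l+1}$ along the part of $(A|_{V_1})e_l$ orthogonal to $e_{r+1},\dots,e_l$, and choose it freely if that part is zero.

\begin{lem}\label{lem:half}
There is an admissible $\iota$ with $R_\iota(H)\geq\min\{\E_q(H),\E_q(H^b)\}$ on $\ext^qV$. If $H^b$ has exactly $d\geq q+1$ negative eigenvalues, one can take all $r_k=d$ and have $R_\iota(H)\geq\E_q(H^b)$.
\end{lem}

\begin{proof}
\emph{Case 1: $\lambda_q(H)>0$.} Let $V_1$ be the sum of the positive eigenspaces of $H$, and let $e_1,\dots,e_r$ be an orthonormal basis of $V_1^\perp$. Then $r<q$. Choose a unit vector $e_{r+1}\in V_1$ so that $\nu$ lies in the span $V'$ of $e_1,\dots,e_{r+1}$, and complete the basis so that $H|_{V_1}$ is tridiagonal. Lemma \ref{lem:jacobi} with $k=q$ gives $R_\pi(H)\geq\E_q(H)$.

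To see that $\pi$ is admissible, write $f=\sum_Mf_M\wedge e_M$, where $f_M\in\ext V'$ and the entries of $M$ exceed $r+1$. Then $f\in\ext^qT$ if and only if contraction with $\nu$ annihilates every $f_M$. Assume this. If $r+1\notin K$, then $\pi_Kf=\sum_{M<K}f_{MK}\wedge e_M$, which is also annihilated by the contraction. If $r+1\in K$, the only coefficient of $\pi_Kf$ is that of some $f_M\in\ext^{r+1}V'$. It vanishes, because contraction with $\nu$ is injective on $\ext^{r+1}V'$.

\emph{Case 2: $H^b$ has exactly $d\geq q+1$ negative eigenvalues.} Let $V_1\subset T$ be the sum of the negative eigenspaces of $H^b$, and let $r=n-d$. Take an orthonormal basis $e_1=\nu,e_2,\dots,e_r$ of $V_1^\perp$. Choose $e_{r+1}\in V_1$ so that the projection of $H\nu$ to $V_1$ is a multiple of it, and complete the basis so that $H|_{V_1}$ is tridiagonal. Lemma \ref{lem:jacobi} applies to $A=-H$ with $k=n-q$, and gives $R_\pi(-H)\geq\E_q(H^b)$.

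The conjugate linear Hodge star $*:\ext^jV\to\ext^{n-j}V$ satisfies
\[
\langle H^{[j]}f,f\rangle=(\tr H)|f|^2-\langle H^{[n-j]}{*f},{*f}\rangle.
\]
So $\iota_K=*^{-1}\pi_K*$ maps into $\ext^dV$, and $R_\iota(H)\geq\E_q(H^b)$. A form $f$ is tangential exactly when every tuple occurring in $*f$ begins with $1$. Since $r\geq1$, each $\pi_K$ preserves this property, so $\iota$ is admissible.

\emph{Case 3: neither of the above.} If $\E_q(H^b)>0$, then $\lambda_q(H^b)>0$. By interlacing, $\lambda_q(H)\leq0<\lambda_{q+1}(H)$, so $\E_q(H)=0$. The minimum is therefore zero, and the identity map will do.
\end{proof}

\subsection{The estimate with a boundary term}

\begin{lem}\label{lem:line}
For each $\eps>0$ there are a constant $C_0$ and a smooth family $\iota(s)$, $s\in\R$, of admissible maps with a common target, equal to one fixed map for large $|s|$, with the following property. If $v\in W^1((0,\infty),\ext^qV)$ and $v(0)\in\ext^qT$, then
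\begin{multline}\label{eq:line}
(R_{\iota(s)}(H)v,v)+\langle R_{\iota(s)}(\opL)v(0),v(0)\rangle+\eps|v(0)|^2+\frac{C_0}{1+s^2}\|v'+sv\|^2\\
\geq(\kappa-\eps)\|v\|^2.
\end{multline}
\end{lem}

\begin{proof}
It suffices to find, for each $s_0$ in the circle $\R\cup\{\infty\}$, one admissible map that works for $s$ near $s_0$. Indeed, take finitely many such maps $\iota^k$ and subordinate smooth functions with $\sum\theta_k^2=1$, all but one of compact support in $\R$. Then $\iota(s)=\bigoplus\theta_k(s)\iota^k$ is admissible and $R_{\iota(s)}=\sum\theta_k(s)^2R_{\iota^k}$.

Put $w=v'+sv$. For every Hermitian operator $B$,
\begin{equation}\label{eq:trace}
\langle Bv(0),v(0)\rangle=2s(Bv,v)-2\re(Bw,v).
\end{equation}
So the first two terms of \eqref{eq:line} equal $(R_\iota(H+2s\opL)v,v)+O(\|w\|\|v\|)$. For bounded $s$, an error $O(\|w\|\|v\|)$ is absorbed by taking $C_0$ large.

If $s_0=0$, use Lemma \ref{lem:half}.

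If $0<s_0<\infty$, use Lemma \ref{lem:tang} with $A_0=H^b+2s_0\opL$. Apply \eqref{eq:trace} to the projection onto $(\ext^qT)^\perp$. This shows that the normal part of $v$ has norm at most $\|w\|/s$, so it contributes only $O(\|w\|\|v\|)$.

If $-\infty<s_0<0$, then \eqref{eq:trace} with $B=I$ gives $\|v\|\leq\|w\|/|s|$. The identity map works.

If $s_0=\infty$, use Lemma \ref{lem:tang} with $A_0=\opL$, so that the second term of \eqref{eq:line} is nonnegative. From \eqref{eq:trace} with $B=I$ we get
\begin{equation}\label{eq:high}
\|v\|^2\leq|s|^{-1}|v(0)|^2+s^{-2}\|w\|^2,
\end{equation}
and \eqref{eq:line} follows for large $|s|$.
\end{proof}

\begin{prop}\label{prop:local}
If $f\in\D^q$ is supported in $B_\delta$, then
\[
Q_t(f)\geq\kappa t\|u\|^2-o(1)\big(t\|u\|^2+\|u\|_b^2\big).
\]
\end{prop}

\begin{proof}
Fix $\eps>0$ and take $\iota(s)$ from Lemma \ref{lem:line}. Put $u^\sharp=\tilde\iota_tu$, in the notation of Section \ref{sec:mult}. The kernel of $\tilde\iota_t$ maps tangential vectors to tangential vectors, so $u^\sharp$ satisfies the boundary condition.

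By \eqref{eq:X} and \eqref{eq:comm}, $\|[X_j,\tilde\iota_t]u\|\leq C\|u\|$. Hence $\|Xu^\sharp\|^2\leq\|Xu\|^2+o(1)N(u)$ and $N(u^\sharp)\leq CN(u)$. By \eqref{eq:apriori}, $P(u)\geq P(u)-P(u^\sharp)-o(1)N(u)$. Plancherel's theorem now gives
\[
P(u)\geq\int_\R\Big\{t\big(R_{\iota(\xi/t)}(H)\hat u,\hat u\big)+\big(R_{\iota(\xi/t)}(\opL)\hat u,\hat u\big)_b\Big\}\,d\xi-o(1)N(u).
\]
Apply \eqref{eq:line} with $s=\xi/t$ and $v(y)=\hat u(z',\xi,y/t)$, and integrate in $z'$ and $\xi$. The result is
\[
P(u)+\eps\|u\|_b^2+C_0t^{-1}\|\Lambda(\p_y-i\p_x)u\|^2\geq(\kappa-\eps)t\|u\|^2-o(1)N(u).
\]
By \eqref{eq:X},
\[
(\p_y-i\p_x)u=X_nu-\p_x\big((a_n+i)u\big)+(\p_xa_n)u-tc_nu.
\]
So $\|\Lambda(\p_y-i\p_x)u\|\leq\|X_nu\|+o(1)t\|u\|$, and the term containing $C_0$ is $o(1)N(u)$. Since $\eps$ is arbitrary, the proposition follows from \eqref{eq:freeze} and \eqref{eq:apriori}.
\end{proof}

\subsection{Removing the boundary term}

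\begin{prop}\label{prop:exact}
Suppose that $\kappa>0$ and that the component containing $p$ satisfies (a), (b) or (c) of Theorem \ref{thm:exact}. If $f\in\D^q$ is supported in $B_\delta$, then $Q_t(f)\geq(\kappa-o(1))t\|u\|^2$.
\end{prop}

\begin{proof}[Proof in case (a)]
We use $Z(q)$ only at $p$, where it says that $\E_q(\opL)>0$. Take $\iota$ from Lemma \ref{lem:tang} with $A_0=\opL$. Then
\[
P(u)\geq P(\iota u)+\E_q(\opL)\|u\|_b^2-Ct\|u\|^2.
\]
With \eqref{eq:freeze} and \eqref{eq:apriori}, this yields $\|u\|_b^2\leq C(Q_t(f)+t\|u\|^2)$. Insert this bound in Proposition \ref{prop:local}.
\end{proof}

\begin{proof}[Proof in case (b)]
For convex type and $q=1$, the Levi form is nonnegative and $\lambda_2(H)\geq\lambda_1(H^b)>0$. Hence $\lambda_1(H)=\E_1(H)\geq\kappa$, and \eqref{eq:MKH} suffices.

For concave type and $q=n-2$, the Levi form is nonpositive, $H^b$ is negative definite, and the component bounds a hole. We use the identity of Chakrabarti and Harrington \cite[Section 2.3]{ChHa21}, which holds outside any bounded $C^2$ domain. For $1\leq r\leq n$ and $f\in\D^r$ supported near the boundary of the hole, it has the form
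\[
Q_t(f)=\|Yf\|_t^2+t\big((H_z^{[r]}-\gamma)f,f\big)_t+\big((\opL_z^{[r]}-\tr\opL_z)f,f\big)_{b,t}-4\|\eta f\|_t^2.
\]
Here $\gamma$ and $\eta$ are bounded functions independent of $r$ and $t$. Also $Y$ is a tuple of scalar first order operators, independent of $r$, whose principal coefficients are bounded and independent of $t$.

The boundary term vanishes for $r=n-1$ and is nonnegative for $r=n-2$. In particular $\|Yf\|_t^2\leq Q_t(f)+Ct\|f\|_t^2$. Take $\iota$ from Lemma \ref{lem:half} with $d=n-1$, and put $f^\sharp=G\iota G^{-1}f$. Then $|f^\sharp|=|f|$ and $\|Yf^\sharp\|_t\leq\|Yf\|_t+C\|f\|_t$. Subtracting the identities for $f$ and $f^\sharp$ gives
\[
Q_t(f)\geq Q_t(f)-Q_t(f^\sharp)\geq(\kappa-o(1))t\|f\|_t^2-C\|f\|_t\big(\|Yf\|_t+\|f\|_t\big).
\]
The last term is $o(1)(Q_t(f)+t\|f\|_t^2)$, and the claim follows.
\end{proof}

\begin{proof}[Proof in case (c)]
We may assume that $Z(q)$ fails at $p$. Put $d=q-1$ for convex type and $d=q+1$ for concave type. Since $p$ is not exceptional, the first $d$ Levi eigenvalues are separated from the others near $p$. Their eigenspaces span a $C^2$ bundle $E_z$. Choose the coordinates and $G\in C^2$ so that the first $d$ columns of $G$ span $E_z$.

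Regard the columns $W_1,\dots,W_n$ of $G$ as $(1,0)$ vector fields. For $j<n$ they are tangent to the level sets of $y$. Set
\[
Y_j=W_j-\tfrac t2W_j\vp\quad(j\leq d),\qquad Y_j=\overline W_j+\tfrac t2\overline W_j\vp\quad(j>d).
\]
We write $Q(u)$ for $Q_t(e^{t\vp/2}Gu)$.

\textbf{Step 1: a basic identity.} We claim that
\begin{equation}\label{eq:good}
Q(u)=\|Yu\|^2+t(Au,u)+(Bu,u)_b+O\big(\|u\|(\|Yu\|+\|u\|)\big).
\end{equation}
Here $A=G^{-1}(H_z^{[q]}-\tr H_z|_{E_z})G$, and $B$ is $G^{-1}(\opL_z^{[q]}-\tr\opL_z|_{E_z})G$ on $\ext^qT$, multiplied by the density of surface measure.

In \eqref{eq:MKH}, the derivatives of $G$ produce $O(\|u\|^2)$ and terms
\[
\big((\overline W_j+\tfrac t2\overline W_j\vp)u,\ \Gamma_ju\big),\qquad\Gamma_j=G^{-1}\overline W_jG\in C^1.
\]
These are of the size allowed in \eqref{eq:good}, after one tangential integration by parts when $j\leq d$. The same holds for the tuple of $(0,d)$-forms $u^\sharp=(u_Je_{E_p})_J$. On the other hand, computing $\dbar$ and $\dbar^*_{t\vp}$ directly shows that $Q(u^\sharp)=\|Yu\|^2$ up to the same error. Subtracting \eqref{eq:MKH} for $u^\sharp$ from \eqref{eq:MKH} for $u$ proves \eqref{eq:good}.

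The least eigenvalue of $B$ is a positive multiple of $\lambda_q(\opL_z)$ for convex type and of $-\lambda_{q+1}(\opL_z)$ for concave type. So $B\geq0$. The kernel of $B(0)$ is obtained from $e_{E_p}$ by wedging with vectors in $\ker\opL$ in the first case, and by contracting with them in the second. The least eigenvalue of the form $A(0)$ on this kernel is thus the least eigenvalue of $H|_{\ker\opL}$ or of $-H|_{\ker\opL}$, respectively. In both cases it equals $\lim_{s\to\infty}\E_q(H^b+s\opL)\geq\kappa$.

Choose a smooth real function $\phi$ with $\phi(\lambda)^2\leq\lambda$ for $\lambda\geq0$, and with equality on the spectrum of $B(0)$. Let $S(z',x)$ equal $\phi(B)$ on $\ext^qT$ and the identity on $(\ext^qT)^\perp$. Then $S\in C^1$, and $0\leq B-S^2=o(1)$ on $\ext^qT$. Given $\eps>0$, fix $M\geq1$ with
\begin{equation}\label{eq:M}
A(0)+MS(0)^2\geq\kappa-\eps.
\end{equation}
By \eqref{eq:good},
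\[
\NN:=\|Yu\|^2+t\|u\|^2+\|Su\|_b^2\leq C\big(Q(u)+t\|u\|^2\big).
\]

\textbf{Step 2: commutators.} At $0$, the principal parts of the $Y_j$ are $\p_{z_j}$ or $\p_{\bar z_j}$ for $j<n$, and $\frac12(\p_x+i\p_y)$ for $j=n$. Freezing coefficients, we get
\[
\|\nabla v\|\leq C\big(\|Yv\|+\|\p_xv\|+t\|v\|\big)
\]
for $v\in W^1$ supported in $\{|z'|,y<2\delta\}$. Take $v=\Lambda u$. By \eqref{eq:comm},
\[
\|Y\Lambda u\|\leq\|Yu\|+Ct^{-1}\|\nabla\Lambda u\|+C\|u\|.
\]
Therefore
\begin{equation}\label{eq:Lambda}
\|\nabla\Lambda u\|\leq C\big(\|Yu\|+t\|u\|\big),\qquad\|\Lambda u\|_b^2\leq2\|\nabla\Lambda u\|\,\|u\|\leq C\NN.
\end{equation}

Choose smooth real functions with $(\theta^0)^2+(\theta^1)^2=1$, where $\theta^0$ has compact support, $\theta^1=0$ on $[-M,M]$, and $\theta^1(\infty)=1$. Put $u^0=\tilde\theta^0_tu$. By Section \ref{sec:mult} and \eqref{eq:Lambda},
\[
\|[Y,\tilde\theta^0_t]u\|\leq C\big(t^{-1}\|Yu\|+\|u\|\big),\qquad\|u^0\|_b^2+t^2\|[S,\tilde\theta_t^0]u\|_b^2\leq C\NN.
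\]
Using \eqref{eq:good} for $u$ and for $u^0$, we obtain
\begin{align*}
Q(u)&\geq\|Yu\|^2+t(A(0)u,u)+\|Su\|_b^2-o(1)\NN,\\
Q(u^0)&\leq\|Yu\|^2+t(A(0)\theta^0_tu,\theta^0_tu)+\|\theta^0_tSu\|_b^2+o(1)\NN.
\end{align*}
Proposition \ref{prop:local} gives $Q(u^0)\geq\kappa t\|\theta_t^0u\|^2-o(1)\NN$. Hence
\begin{equation}\label{eq:split}
Q(u)\geq\kappa t\|\theta^0_tu\|^2+t(A(0)\theta^1_tu,\theta^1_tu)+\|\theta^1_tSu\|_b^2-o(1)\NN.
\end{equation}

\textbf{Step 3: high frequencies.} Rescaling \eqref{eq:high} gives
\[
Mt\|\theta^1_tSu\|^2\leq\|\theta^1_tSu\|_b^2+2Mt^{-1}\|\Lambda(\p_y-i\p_x)Su\|^2.
\]
The operator $\p_y-i\p_x+2iY_n$ is a combination of coordinate derivatives and of $t$, with Lipschitz coefficients of size $o(1)$. So \eqref{eq:comm} and \eqref{eq:Lambda} give
\[
\|\Lambda(\p_y-i\p_x)Su\|\leq C\|Yu\|+o(1)t\|u\|.
\]
It follows that $\|\theta^1_tSu\|_b^2\geq Mt\|S(0)\theta^1_tu\|^2-o(1)\NN$. With \eqref{eq:M} and \eqref{eq:split}, this yields $Q(u)\geq(\kappa-\eps)t\|u\|^2-o(1)\NN$. Since $\NN\leq C(Q(u)+t\|u\|^2)$ and $\eps$ is arbitrary, the proof is complete.
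\end{proof}

\subsection{Global estimates}\label{sec:global}

\begin{proof}[Proof of the converses in Theorem \ref{thm:main}, and of Theorem \ref{thm:exact}]
Let $C_q<C'<\kappa_q^\circ$. By Proposition \ref{prop:local}, each boundary point has a neighborhood such that
\[
Q_t(f)+\eps\|f\|_{b,t}^2\geq tC'\|f\|_t^2
\]
for large $t$ and $f$ supported there. Under the hypotheses of Theorem \ref{thm:exact}, Proposition \ref{prop:exact} gives this with $\eps=0$.

Choose finitely many smooth real functions with $\sum_{k\geq0}\psi_k^2=1$ on $\overline\Om$, where $\psi_0\in C_0^\infty(\Om)$ and the others are supported in such neighborhoods. By \eqref{eq:MKH}, $\sum Q_t(\psi_kf)\leq Q_t(f)+C\|f\|_t^2$. Hence
\[
Q_t(f)+\eps\|f\|_{b,t}^2+tC'\|\psi_0f\|_t^2\geq(tC'-C)\|f\|_t^2.
\]
Since $|\psi_0|\leq C|\rho|$, this proves the converse in (2).

Now let $C_q<\kappa_q$, and put $\tilde\vp=\vp+K\rho^2$. On $\p\Om$ this changes only the normal entry of the Hessian, which increases by $K/2$. As $K\to\infty$, the largest eigenvalue of the new Hessian tends to $+\infty$, and the others tend uniformly to those of $H_z^b$. So $\kappa_q^\circ(\tilde\vp)\to\kappa_q(\vp)$, and the types of the components do not change. Fix $K$ with $\kappa_q^\circ(\tilde\vp)>C_q$.

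The map $f\mapsto\tilde f=e^{tK\rho^2/2}f$ carries the norms for $t\vp$ to those for $t\tilde\vp$. For every $\eta>0$, the form $\tilde Q_t$ associated with $\tilde\vp$ satisfies
\[
\tilde Q_t(\tilde f)\leq(1+\eta)Q_t(f)+C_\eta K^2t^2\|\rho f\|_t^2.
\]
Apply the converse in (2) to $\tilde\vp$ with a constant slightly larger than $C_q$, and take $\eta$ small. This proves the converse in (1).
\end{proof}

\section{Necessary Conditions for Strong Closed Range Estimates}\label{sec:nec}

We use concentrated test forms, as in \cite[Section 3.2]{Hor65} and \cite[Section 4]{HaRa19}. For a Hermitian form $A$ on $\C^m$, write $A(w)=A(w,w)$. For $v\in C_0^\infty(\C^m,\ext^q\C^m)$ put
\[
M_A(v)=\sum_{j=1}^m\big\|(\p_{\bar w_j}+\tfrac12\p_{\bar w_j}A)v\big\|^2+(A^{[q]}v,v).
\]
Then
\begin{equation}\label{eq:model}
\inf_{\|v\|=1}M_A(v)\leq\E_q(A).
\end{equation}
To see this, diagonalize $A$ and take cutoffs of
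\[
\exp\Big(-\tfrac12\sum(|\lambda_j|+\eta)|w_j|^2\Big)\,e_1\wedge\dots\wedge e_q.
\]
As $\eta\to0^+$, the $j$th square contributes $\max(-\lambda_j,0)$ to the quotient $M_A(v)/\|v\|^2$, and the last term contributes $\lambda_1+\dots+\lambda_q$.

\begin{proof}[Proof of the upper bounds in Theorem \ref{thm:main}]
Work in a chart at $p$, fix $s>0$, and let $A=H^b_p+2s\opL_p$. Let $\Pi(w,\tilde x)$ be the quadratic part of the Taylor polynomial of $\vp(w,\tilde x)+2s\rho_1(w,\tilde x)$, for $(w,\tilde x)\in\C^{n-1}\times\R$. Write $\Pi=A(w)+2\re F(w,\tilde x)$, with $F$ a polynomial that is holomorphic in $w$.

Fix $v\in C_0^\infty(\C^{n-1},\ext^qT)$ and $\psi\in C_0^\infty(\R)$, both of norm one. A superscript $1$ denotes the linear part at $0$ of a function on $\{y=0\}$. Put
\[
U_0=\psi(\tilde x)e^{i\im F}v(w),\qquad U_1=i\p_{\tilde x}U_0-(isa_n^1+c_n^1)U_0.
\]
Let $\vartheta\in C_0^\infty(\R)$ equal $1$ near $0$. With $w=\sqrt t\,z'$ and $\tilde x=\sqrt t\,x$, define
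\[
u=e^{ist(x+iy)}\vartheta(\sqrt t\,y)\big(U_0+\sqrt t\,y\,U_1\big).
\]
This form satisfies the boundary condition and is supported where $|z|=O(t^{-1/2})$.

For $j<n$ we have $isa_j^1+c_j^1=\frac12\p_{\bar w_j}\Pi$. So \eqref{eq:X} gives, as $t\to\infty$,
\begin{align*}
t^{-1/2}X_ju&=e^{ist(x+iy)}\Big[\psi e^{i\im F}(\p_{\bar w_j}+\tfrac12\p_{\bar w_j}A)v+o(1)+O(\sqrt t\,y)\Big],\\
t^{-1/2}X_nu&=e^{ist(x+iy)}\Big[o(1)+O(\sqrt t\,y)\Big].
\end{align*}
The errors are supported in a fixed compact set of $(w,\tilde x)$. Integrating against $e^{-2sty}$, we find
\begin{gather*}
\frac{P(u)}{t\|u\|^2}\to M_A(v),\qquad\frac{\|u\|_b^2}{t\|u\|^2}\to2s,\\
N(u)=O(t)\|u\|^2,\qquad\|\rho u\|^2=O(t^{-2})\|u\|^2.
\end{gather*}
If $C_t=o(t^3)$, then \eqref{eq:family} and \eqref{eq:freeze} give $C_q\leq M_A(v)+2s\eps$. Let $\eps\to0$ and use \eqref{eq:model}. We get $C_q\leq\E_q(H_p^b+2s\opL_p)$ for all $s>0$, and hence also for $s=0$. Thus $C_q\leq\kappa_q$.

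Suppose now that $C_t=o(t^2)$, and let $v\in C_0^\infty(\C^n,\ext^qV)$ have norm one. Choose $w^0$ with $w^0+\supp v\subset\{\im w_n>0\}$. Write the quadratic part of the Taylor polynomial of $\vp$ as $H_p(w-w^0)+2\re F(w)$, with $F$ holomorphic. Put
\[
f(z)=e^{t\vp/2}e^{i\im F(w)}v(w-w^0),\qquad w=\sqrt t\,z.
\]
For large $t$, this form has compact support in $\Om$, and $\rho^2=O(t^{-1})$ on its support. By \eqref{eq:MKH}, $Q_t(f)/(t\|f\|_t^2)\to M_{H_p}(v)$. So \eqref{eq:family} and \eqref{eq:model} give $C_q\leq\E_q(H_p)$.
\end{proof}

\section{Applications and Counterexamples}\label{sec:apps}

\subsection{Pseudoconvex domains}

\begin{proof}[Proof of Proposition \ref{prop:psc}]
A pseudoconvex domain has no holes when $n\geq2$, since the boundary of a hole contains a strictly concave point. So if the estimates hold, then $\p\Om$ is of convex type and $\lambda_q(H^b_z)>0$.

For the converse, replace $\vp$ by $\vp+K\rho^2$ as in Section \ref{sec:global}. For large $K$, each $H_p$ has at least $n-q+1$ positive eigenvalues. After a linear change of coordinates, every sum of $q$ or of $q+1$ eigenvalues of the Hessian is bounded below by a positive constant on a small ball $U$ about $p$.

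Apply \eqref{eq:MKH} on smooth pseudoconvex domains exhausting $\Om\cap U$, and take weak limits. This shows that each $\dbar$-closed $L^2$ form $g$ of degree $q$ or $q+1$ on $\Om\cap U$ equals $\dbar v$ for some $v$ with $t\|v\|_t^2\leq C\|g\|_t^2$. This statement survives the return to the original coordinates, with a new constant.

Decompose a form $f\in\D^q$ supported in $U$ into its parts in $\ker\dbar$ and $(\ker\dbar)^\perp$ on $\Om\cap U$. The two solvability statements bound these parts by $\dbar^*_{t\vp}f$ and $\dbar f$, respectively. So $t\|f\|_t^2\leq CQ_t(f)$, and we conclude as in Section \ref{sec:global}.
\end{proof}

\subsection{Weights with small eigenvalues}
Let $m=n-1$. For a weight $\Psi$ on $\C^m$, write $\|g\|_\Psi$ for the weighted norm and $Q_\Psi(g)=\|\dbar g\|_\Psi^2+\|\dbar^*_\Psi g\|_\Psi^2$.

The next lemma uses the affine holomorphic motion $\zeta\mapsto\zeta+w_1\bar\zeta$. A weight that is constant along its leaves has a nonnegative Hessian eigenvalue. However, the motion shrinks area by the factor $1-|w_1|^2$, and the unit circle has zero capacity for this density.

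\begin{lem}\label{lem:weight}
Let $2\leq q\leq m$, let $B\subset\C^m$ be a ball, and let $R,\eta>0$. There exist a real $\Psi\in C_0^\infty(B)$, a smooth $(0,q)$-form $g$ with compact support in $B$, and a smooth $\dbar$-closed $(0,q)$-form $\tilde g$ on $\C^m$ such that:
\begin{enumerate}
\item the complex Hessian of $\Psi$ has at most $q-1$ negative eigenvalues at each point;
\item $\|g\|_\Psi=1$ and $Q_\Psi(g)\leq\eta$;
\item $\tilde g$ vanishes unless $z_1$ lies in the projection of $B$ to the first axis, and
\[
(\tilde g,g)_\Psi\geq1,\qquad\int_{|z'|<R}|\tilde g|^2e^{-\Psi}\leq2.
\]
\end{enumerate}
If $q<m$, there is also a smooth $(0,m-q)$-form $g'$ with compact support in $B$ such that $\|g'\|_{-\Psi}=1$ and $Q_{-\Psi}(g')\leq\eta$.
\end{lem}

\begin{proof}
Translations and dilations only change $R$ and $\eta$, so we may take $B=\{|w|<2\}$. Write $w=(w',w'')\in\C^q\times\C^{m-q}$. For $|w_1|<1$ define
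\[
\zeta=\frac{w_2-w_1\bar w_2}{1-|w_1|^2},\qquad\Phi_0(w')=-|\zeta|^2-\sum_{j=3}^q|w_j|^2,\qquad\Phi_1=\Phi_0+|w''|^2.
\]
Then $w_2=\zeta+w_1\bar\zeta$, so $\Phi_0$ is constant on the complex line through $w'$ with direction $(1,\bar\zeta,0,\dots,0)$. The Hessian of $\Phi_1$ is therefore nonnegative on a subspace of dimension $m-q+1$. It has at most $q-1$ negative eigenvalues.

Choose a real function $u$, smooth and with compact support in the unit disc, such that
\begin{equation}\label{eq:capacity}
\int|\p u/\p w_1|^2(1-|w_1|^2)<\eta\int u^2(1-|w_1|^2).
\end{equation}
For instance, take $u=\chi\big(\log(1-|w_1|^2)/\log\tau\big)$ with $\chi$ as in Section \ref{sec:mult} and $\tau>0$ small. The left side is then $O(1/|\log\tau|)$, while the integral on the right tends to $\pi/2$.

Let $U_1(w')$ be $u(w_1)$ times a cutoff in $w_2,\dots,w_q$, and let $0\leq U_2(w'')\leq1$ be a cutoff. Both cutoffs equal $1$ near the origin. We take their supports so small that $U=U_1U_2$ is supported in $\{|w|\leq r_0\}$ for some $r_0<1$.

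Fix $r_0<r_1<1$ and a function $0\leq\chi_1\leq1$, smooth with compact support in the unit ball and equal to $1$ for $|w|\leq r_1$. Let $\sigma$ be smooth and nondecreasing, zero on $[0,r_0^2]$ and constant on $[3,\infty)$, with $\sigma'>0$ and $\sigma''\geq0$ on $(r_0^2,1]$. Put
\[
\Phi=\chi_1\Phi_1+A\sigma(|w|^2),
\]
with $A$ so large that $\Phi$ is plurisubharmonic for $r_1\leq|w|\leq1$. For $|w|\leq r_1$, we have only added a plurisubharmonic function to $\Phi_1$. For $|w|\geq1$, $\Phi$ is a nondecreasing function of $|w|^2$, so its Hessian has at most one negative eigenvalue. Since $q\geq2$, $\Phi$ has property (1).

For $K>0$ let
\[
\tilde g=e^{K\Phi_0}U_1\,d\bar w_1\wedge\dots\wedge d\bar w_q,\qquad g=U_2\tilde g.
\]
Then $\dbar\tilde g=0$ and $(\tilde g,g)_{K\Phi}\geq\|g\|^2_{K\Phi}$. Since $\Phi=\Phi_1$ on $\supp U$, a direct computation gives
\[
\|g\|_{K\Phi}^2=\int U^2\,d\mu_K,\qquad Q_{K\Phi}(g)=\int\sum_j\Big|\frac{\p U}{\p w_j}\Big|^2d\mu_K,
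\]
where $d\mu_K=e^{K(\Phi_0-|w''|^2)}dV$. The map $\zeta\mapsto w_2$ has real Jacobian $1-|w_1|^2$. So as $K\to\infty$, the measures $(K/\pi)^{m-1}\mu_K$ converge weakly to $1-|w_1|^2$ times area measure on the unit disc of the first axis. By \eqref{eq:capacity}, $Q_{K\Phi}(g)\leq\eta\|g\|_{K\Phi}^2$ for large $K$.

Where $U_1\neq0$ and $U_2\neq1$, we have
\[
\Phi-\Phi_0\geq\chi_1|w''|^2+A\sigma(|w|^2)\geq c>0.
\]
This region contributes $O(e^{-cK})$ to the integral of $|\tilde g|^2e^{-K\Phi}$ over any fixed ball, whereas $\|g\|^2_{K\Phi}$ is comparable to $K^{1-m}$. So the integral is at most $2\|g\|^2_{K\Phi}$ for large $K$.

If $q<m$, the form $g'=e^{-K|w''|^2}U\,d\bar w_{q+1}\wedge\dots\wedge d\bar w_m$ has, for the weight $-K\Phi$, the same norm and the same $Q$ as $g$ has for $K\Phi$. Finally, take $\Psi=K(\Phi-A\sigma(3))$ and normalize the forms.
\end{proof}

\subsection{From weights to domains}

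\begin{lem}\label{lem:transplant}
Let $B\subset\C^m$ be a ball and $I\ni0$ an open interval. Let $\Psi\in C_0^\infty(B)$ be real, and let $g$ be a smooth $(0,q)$-form with compact support in $B$ and $\|g\|_\Psi=1$. Let $\tilde g$ be a smooth $(0,q)$-form on $\C^m$, and let $0\leq\psi\in C_0^\infty(I)$ satisfy $\int\psi^2=1$.

Consider smooth domains that coincide with $\{y>0\}$, where $y=\im z_n-\rho_1(z',x)$, on the set $\{z'\in B,\ x\in I,\ y\in I\}$. There are forms $f\in\D^q$ supported in this set such that, as $\epsilon\to0^+$ and $\|\epsilon^{-1}\rho_1-\Psi\|_{C^2(B\times I)}\to0$,
\begin{gather*}
\epsilon^{-1}\|f\|^2\to1,\qquad\epsilon^{-1}Q_0(f)\to Q_\Psi(g),\\
\epsilon^{-1}\big(e^{iz_n/2\epsilon}\tilde g,f\big)\to(\tilde g,g)_\Psi\int\psi.
\end{gather*}
\end{lem}

\begin{proof}
Use the coordinates and the operators \eqref{eq:X} with $t=0$. Take $G$ to be a fixed smooth function of $\nabla\rho_1$, so that $G$ differs from the identity by $O(\epsilon)$ in $C^1$. Let $\vartheta\in C_0^\infty(I)$ equal $1$ near $0$. Put $e=e^{i(x+iy)/2\epsilon}$ and
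\[
f=Gu,\qquad u=e\,\vartheta(y)\big(\psi(x)+iy\psi'(x)\big)e^{-\Psi/2}g.
\]
We have $a_n+i=o(\epsilon)$ and $a_j=-i\epsilon\Psi_{\bar j}+o(\epsilon)$ for $j<n$. Also $(\p_y-i\p_x)(\psi+iy\psi')=y\psi''$. Hence
\[
X_nu=e\,[o(1)+O(y)],\qquad X_ju=e\,\big[\psi e^{-\Psi/2}\p_{\bar z_j}g+o(1)+O(y)\big].
\]
The Levi form is $\epsilon$ times the complex Hessian of $\Psi$, up to $o(\epsilon)$, and $\int_0^\infty|e|^2dy=\epsilon$. The first two limits now follow from \eqref{eq:MKH} on the domain and on $\C^m$. The third follows from $e^{iz_n/2\epsilon}=e\cdot(e^{-\Psi/2}+o(1))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
\textbf{Step 1: the domain in (1).} Let $\beta$ be a smooth convex function on $\R$ that vanishes on $(-\infty,0]$ and is positive on $(0,\infty)$. Put
\[
\rho_0=\beta(|z|^2-1)-\im z_n,
\]
and fix $R$ so that $\rho_0>1$ for $|z|\geq R$.

For $j\geq3$, choose balls $B_j\subset\{|z'|<2^{-j}\}$ whose closures have disjoint projections to the first axis and do not contain $0$. Let $I_j=(-2^{-j},2^{-j})$, and fix $\psi_j$ on $I_j$ as in Lemma \ref{lem:transplant}. Put $m_j=\int\psi_j$, so that $0<m_j\leq1$. Lemma \ref{lem:weight}, with $\eta_j=m_j^2/j$, gives $\Psi_j$, $g_j$ and $\tilde g_j$.

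By Lemma \ref{lem:transplant} there are $\delta_j>0$ with the following property. If $0<\epsilon_j\leq\delta_j$ and $\|\epsilon_j^{-1}\rho_1-\Psi_j\|_{C^2(B_j\times I_j)}\leq\delta_j$, then there is $f_j\in\D^q$ with
\begin{equation}\label{eq:fj}
\|f_j\|^2\geq\frac{\epsilon_j}2,\qquad Q_0(f_j)\leq2\eta_j\epsilon_j,\qquad|(F_j,f_j)|\geq\frac{m_j\epsilon_j}2,
\end{equation}
where $F_j=e^{iz_n/2\epsilon_j}\tilde g_j$.

Choose $\epsilon_j\leq\delta_j$ so small that $h=\sum\epsilon_j\Psi_j$ converges in $C^\infty$ and is small in $C^1$. Next let $\gamma(r)=\sum_{k\geq1}b_k\beta(r-1/k)$ with $b_k>0$. Each summand of $\gamma(|z'|^2+x^2)$ vanishes on all but finitely many of the sets $B_j\times I_j$. So we can choose the $b_k$ small enough that the series converges in $C^\infty_{\mathrm{loc}}$, that $\gamma$ is small in $C^1[0,R^2]$, and that
\[
\|\gamma(|z'|^2+x^2)\|_{C^2(B_j\times I_j)}\leq\epsilon_j\delta_j\quad\text{for all }j.
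\]
Define
\[
\rho_1=h(z')+\gamma(|z'|^2+x^2),\qquad\Om=\{\rho_0+\rho_1<0\}.
\]

Let $a=(0,i/2)$. Convexity gives $\nabla\rho_0\cdot(z-a)\geq\rho_0+\frac12$. Since $\rho_1$ is small in $C^1$ on $\{|z|\leq R\}$, every ray from $a$ crosses $\{\rho_0+\rho_1=0\}$ once and transversally. So $\Om$ is smooth, star-shaped, and contained in $\{|z|<R\}$. In the unit ball it equals $\{\im z_n>\rho_1\}$, so \eqref{eq:fj} holds. The function $\rho_1$ vanishes to infinite order at $0$.

The complex Hessian of $h$ has at most $q-1$ negative eigenvalues. The function $\rho_0+\gamma(|z'|^2+x^2)$ is strictly plurisubharmonic off the segment $\{z'=0,\ x=0,\ |z|\leq1\}$, and this segment meets $\p\Om$ only at $0$. So the Levi form has at least $n-q$ positive eigenvalues on $\p\Om\setminus\{0\}$. For $\vp=|z|^2$ we get $\kappa_q^\circ\geq1$.

\textbf{Step 2: failure of closed range.} The form $F_j$ is smooth and $\dbar$-closed on $\C^n$, so it lies in the range of $\dbar$ on $\Om$. At points of $\Om$ where $F_j\neq0$, we have $\im z_n>h(z')=\epsilon_j\Psi_j(z')$. Integrating first in $z_n$ gives
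\[
\|F_j\|^2\leq2R\epsilon_j\int_{|z'|<R}|\tilde g_j|^2e^{-\Psi_j}\leq4R\epsilon_j.
\]
If $\dbar v=F_j$ with $v\in L^2_{0,q-1}(\Om)$, then \eqref{eq:fj} gives
\[
\frac{m_j\epsilon_j}2\leq|(v,\dbar^*f_j)|\leq\|v\|\sqrt{2\eta_j\epsilon_j}.
\]
Hence
\[
\|v\|^2\geq\frac{j\epsilon_j}8\geq\frac j{32R}\|F_j\|^2.
\]
Since $F_j\neq0$ and $j$ is arbitrary, the range of $\dbar$ is not closed.

\textbf{Step 3: the domain in (2).} Let $1\leq q\leq n-3$. Construct a domain $D$ as in Step 1 for the degree $q'=n-1-q\geq2$, and let
\[
\Om=\{|z|<R+1\}\setminus\overline D.
\]
On $\p D\setminus\{0\}$, the Levi form of $\Om$ has at least $n-q'=q+1$ negative eigenvalues. A weight equal to $|z|^2$ near the sphere and to $-|z|^2$ near $\p D$ has $\kappa^\circ_q\geq1$.

After the change $z_n\mapsto-z_n$, $\Om$ is given near $0$ by $\im z_n>-\rho_1$. In constructing $D$, take the $\delta_j$ so small that Lemma \ref{lem:transplant} also applies to $-\Psi_j$ and the $(0,q)$-forms $g_j'$ of Lemma \ref{lem:weight}. We obtain $f_j\in\D^q$ with $Q_0(f_j)/\|f_j\|^2\to0$ and with supports shrinking to $0$. The normalized forms tend weakly to zero, so $0$ is in the essential spectrum.

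\textbf{Step 4: arbitrary weights.} In both examples $Q_0(f_j)=o(\|f_j\|^2)$, and the supports of the $f_j$ shrink to $0\in\p\Om$. Fix any weight $\vp$ and any $t$. As in Section \ref{sec:charts}, we may assume that $\nabla\vp(0)=0$. Then, as $j\to\infty$,
\begin{multline*}
Q_t(e^{t\vp/2}f_j)+C_t\|\rho e^{t\vp/2}f_j\|_t^2\\
\leq2Q_0(f_j)+\sup_{\supp f_j}\big(Ct^2|\nabla\vp|^2+C_t\rho^2\big)\|f_j\|^2=o(\|f_j\|^2).
\end{multline*}
Since $\|e^{t\vp/2}f_j\|_t=\|f_j\|$, the estimate \eqref{eq:family} with $\eps=0$ fails for every $t>0$, every $C_t$ and every $C_q>0$.
\end{proof}

\end{document}
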